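\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Capa}{\mathrm{Cap}(D)}
\newcommand{\Vol}{\mathrm{Vol}(D)}

\title{Minnaert resonances from a single volume integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ammari, Fitzpatrick, Gontier, Lee and Zhang for the two Minnaert resonances of a three-dimensional bubble of arbitrary shape, including the damping term and the remainder estimate. The frequency and the damping are both read off from one scalar product, obtained by applying a volume integral operator to the constant function. The argument needs no layer potentials, Dirichlet-to-Neumann map or Gohberg--Sigal theory. It covers Lipschitz bubbles and also yields the monopole approximation.
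\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35B34, 35C20, 35J05.}

\section{Introduction}

This paper concerns the resonance of a gas bubble in a liquid at wavelengths far larger than the bubble. Minnaert \cite{minnaert} computed its frequency for a sphere, and Strasberg \cite{strasberg} related it to the electrostatic capacity for other shapes. The rigorous result is due to Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite[Theorem 2.1]{afglz}. For a small density contrast $\delta$, it gives two resonances up to an error $O(\delta^{3/2})$, in terms of the capacity and the volume of the bubble. Their proof applies Gohberg--Sigal theory to a $2\times2$ system of boundary integral operators, expanded to third order in the frequency.

Several other treatments now exist; see \cite{fa1,mps} for further analysis by boundary operators. Li and Sini \cite{ls} show that there are exactly two such resonances, using coupled volume and surface integral equations, the Neumann--Poincar\'e operator and Gohberg--Sigal theory. The simplest earlier proof known to us is the variational one of Feppon and Ammari \cite{fa2}, which is presented and extended in \cite{ak}. It first solves the exterior Helmholtz problem. The resulting Dirichlet-to-Neumann map is expanded in the wavenumber by inverting the single layer potential. The solution of an auxiliary variational problem in the bubble is then expanded in frequency and contrast, which leads to a scalar equation.

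Here we remove the exterior Helmholtz problem, the boundary operators and the expansion of the solution. We use one volume integral equation on $H^1(D)$, where $D$ is the bubble, and measure a function by the least Dirichlet energy of its extensions to $\R^3$. In this norm the static operator is self-adjoint, its kernel consists of the constants, and $\|1\|^2$ is the capacity. At frequency $\omega$ the full operator differs from the static one by only $O(\delta+|\omega|^2)$. First-order perturbation is therefore accurate enough to give the damping as well as the frequency. The tools needed are the Sobolev and Poincar\'e inequalities, the $H^1$ extension theorem, the $H^2$ regularity of volume potentials, the Lax--Milgram lemma and the scalar Rouch\'e theorem.

The ingredients have earlier sources. The volume integral equation is classical \cite{martin,costabel}. Comparing the energy in $D$ with the energy in $\R^3$ is Poincar\'e's variational problem \cite{kps}. Reduction to a scalar equation is used in \cite{afglz,fa2}. In the form of a projection on the constants followed by Rouch\'e's theorem, it is used within the Dirichlet-to-Neumann approach by Diao, Li and Sini \cite{dls}. Our contribution is the combination, which leaves a single scalar product to be computed.

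Section \ref{sec-res} contains the whole proof of the resonance formula. Section \ref{sec-point} deduces the monopole approximation from the same computation, and Section \ref{sec-end} comments on the scope of the method. We define resonances through the differential equation and the capacity through the energy. Appendix \ref{app} checks that these definitions agree with those of \cite{afglz}, and is not used elsewhere.

\section{The resonance formula}\label{sec-res}

Let $D\subset\R^3$ be a bounded connected open set with Lipschitz boundary. The density and bulk modulus are $\rho_b,\kappa_b$ in $D$ and $\rho,\kappa$ outside. In the notation of \cite{afglz},
\[
v=\sqrt{\frac{\rho}{\kappa}},\quad v_b=\sqrt{\frac{\rho_b}{\kappa_b}},\quad k=\omega v,\quad k_b=\omega v_b,\quad \tau=\frac{v_b}{v},\quad \delta=\frac{\rho_b}{\rho}.
\]
The contrast $\delta>0$ is small, while $v$ and $v_b$ range over a fixed compact subset of $(0,\infty)$. All constants depend only on this set and on $D$.

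Put $\Gamma_k(x)=e^{ik|x|}/(4\pi|x|)$ for $k\in\C$. A function $U$ is \emph{outgoing} if, outside some ball, it equals $\Gamma_k*f$ for a compactly supported distribution $f$. This is the usual continuation of the Sommerfeld condition to complex $k$. Every outgoing $U$ satisfies
\begin{equation}\label{eq-out}
U=-\Gamma_k*(\Delta+k^2)U,
\end{equation}
because this identity holds for $\Gamma_k*f$ and for every compactly supported distribution.

Let $u^{in}$ solve $(\Delta+k^2)u^{in}=0$ in $\R^3$. The scattering problem asks for $u\in H^1_{loc}(\R^3)$ such that $u^s=u-u^{in}$ is outgoing and
\begin{equation}\label{eq-weak}
\int_D(\nabla u\cdot\nabla\varphi-k_b^2u\varphi)+\delta\int_{\R^3\setminus D}(\nabla u\cdot\nabla\varphi-k^2u\varphi)=0\quad\text{for all }\varphi\in C_c^\infty(\R^3).
\end{equation}
This is the weak form of the two Helmholtz equations with the transmission conditions $u|_-=u|_+$ and $\p_\nu u|_-=\delta\,\p_\nu u|_+$, where $-$ and $+$ denote limits from inside and outside $D$. A number $\omega\in\C$ is a \emph{resonance} if there is a nonzero solution with $u^{in}=0$.

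The volume potential $\cN^k[f]=\Gamma_k*(\chi_Df)$ maps $L^2(D)$ continuously into $H^2_{loc}(\R^3)$. Hence
\[
\cL^k[u]=-\nabla\cdot\cN^k[\nabla u]
\]
maps $H^1(D)$ continuously into $H^1_{loc}(\R^3)$. Restricting these potentials to $D$, we define a bounded operator on $H^1(D)$ by
\[
\cT(\omega,\delta)=\delta\,Id+(1-\delta)\cL^k-m\,\cN^k,\qquad m=k_b^2-\delta k^2 .
\]

\begin{lem}\label{lem-vie}
Restriction to $D$ is a bijection from the solutions of the scattering problem onto the solutions of $\cT[u]=\delta u^{in}$ in $H^1(D)$. In particular, $\omega$ is a resonance if and only if $\cT(\omega,\delta)$ has a nontrivial kernel.
\end{lem}

\begin{proof}
Equation \eqref{eq-weak} says that $-\delta(\Delta+k^2)u=m\chi_Du+(1-\delta)\nabla\cdot(\chi_D\nabla u)$ in the sense of distributions. By \eqref{eq-out}, $u$ therefore solves the scattering problem if and only if
\begin{equation}\label{eq-rep}
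\delta(u-u^{in})=m\,\cN^k[u]-(1-\delta)\cL^k[u]\quad\text{in }\R^3 .
\end{equation}
In $D$ this reads $\cT[u]=\delta u^{in}$. The right-hand side of \eqref{eq-rep} is an outgoing function in $H^1_{loc}(\R^3)$ that depends only on $u|_D$. So each solution in $D$ extends to exactly one solution of \eqref{eq-rep}.
\end{proof}

\begin{lem}\label{lem-exp}
As operators on $H^1(D)$, $\cN^k$ and $\cL^k$ are entire functions of $k$. As $k\to0$,
\[
\cN^k=\cN^0+\frac{ik}{4\pi}\int_D(\cdot)+O(|k|^2),\qquad \cL^k=\cL^0+O(|k|^2).
\]
\end{lem}

\begin{proof}
We have
\[
\Gamma_k(x)=\Gamma_0(x)+\frac{ik}{4\pi}+\sum_{j\ge2}\frac{(ik)^j}{4\pi\, j!}\,|x|^{j-1}.
\]
For $j\ge2$, the function $|x|^{j-1}$ and its weak derivatives of order at most two have $L^1$ norms at most $C^j$ on $\{|x|<\operatorname{diam}D\}$. By Young's inequality, the corresponding series for $\cN^k$ converges for all $k$ in the norm of operators from $L^2(D)$ to $H^2(D)$. This gives the claims for $\cN^k$. They follow for $\cL^k$ because the divergence annihilates the term linear in $k$, which is constant in $x$.
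\end{proof}

We now choose the scalar product. Let $W=\{U\in L^6(\R^3):\nabla U\in L^2(\R^3)\}$, the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla U\|_{L^2}$. Restriction from $W$ to $H^1(D)$ is bounded by Sobolev's inequality and onto by the extension theorem. If $Z$ is its kernel, it is thus an isomorphism from $Z^\perp$ onto $H^1(D)$. Write $u\mapsto\hat u$ for the inverse, so that $\hat u$ is the extension of $u$ of least energy. Then
\[
(u,\varphi)=\int_{\R^3}\nabla\hat u\cdot\nabla\overline{\hat\varphi}
\]
is a scalar product on $H^1(D)$ whose norm $\|\cdot\|$ is equivalent to the usual one. By the variational definition of the capacity,
\begin{equation}\label{eq-cap}
(1,1)=\min\Big\{\int_{\R^3}|\nabla U|^2:\ U\in W,\ U=1\text{ in }D\Big\}=\Capa .
\end{equation}
Let $X=\{w\in H^1(D):(w,1)=0\}$, and let $\cQ$ be the orthogonal projection onto $X$.

\begin{lem}\label{lem-static}
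For $u,\varphi\in H^1(D)$,
\begin{equation}\label{eq-static}
(\cN^0[u],\varphi)=\int_Du\,\overline\varphi,\qquad(\cL^0[u],\varphi)=\int_D\nabla u\cdot\nabla\overline\varphi .
\end{equation}
Moreover, $\cL^0$ takes its values in $X$, and $\cL^0:X\to X$ is invertible.
\end{lem}

\begin{proof}
Any $U\in W$ differs from the least-energy extension of $U|_D$ by an element of $Z$. Hence $(U|_D,\varphi)=\int_{\R^3}\nabla U\cdot\nabla\overline{\hat\varphi}$. The potentials $U=\cN^0[u]$ and $U=\cL^0[u]$ belong to $W$, since they are in $H^1_{loc}$ with $U=O(|x|^{-1})$ and $\nabla U=O(|x|^{-2})$ at infinity. They satisfy $-\Delta U=\chi_Du$ and $-\Delta U=-\nabla\cdot(\chi_D\nabla u)$, respectively. Testing these equations with $\overline{\hat\varphi}$, as we may by density, gives \eqref{eq-static}.

The choice $\varphi=1$ shows that $\cL^0[u]\in X$. If $w\in X$ has mean value $c$ on $D$, then orthogonality and Poincar\'e's inequality give
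\[
\|w\|^2\le\|w-c\|^2\le C\int_D|\nabla w|^2=C\,(\cL^0[w],w).
\]
So $\cL^0$ is invertible on $X$ by the Lax--Milgram lemma.
\end{proof}

We can now prove \cite[Theorem 2.1]{afglz}, together with the absence of other resonances near the origin.

\begin{thm}\label{thm-main}
There are $r,\delta_0>0$ such that, for $0<\delta<\delta_0$, the disk $|\omega|\le r$ contains exactly two resonances. They satisfy
\[
\omega_\pm(\delta)=\pm\sqrt{\frac{\Capa}{\tau^2v^2\,\Vol}}\;\delta^{1/2}-i\,\frac{\Capa^2}{8\pi\tau^2v\,\Vol}\;\delta+O(\delta^{3/2}).
\]
\end{thm}

\begin{proof}
Set
\[
h=\delta+|\omega|^2,\qquad\omega_M=\sqrt{\frac{\delta\,\Capa}{v_b^2\,\Vol}},\qquad\beta=\frac{v\,\Capa}{4\pi}.
\]

\emph{Step 1. Reduction to a scalar equation.} By Lemma \ref{lem-exp}, $\cT=\cL^0+\cB$, where $\cB$ is holomorphic in $\omega$ and $\cB=O(h)$. For small $h$, Lemma \ref{lem-static} and a Neumann series show that
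\[
\cR=\big((\cL^0+\cQ\cB)|_X\big)^{-1}\cQ
\]
exists, is uniformly bounded, and is holomorphic in $\omega$. Write $u=\alpha+w$ with $\alpha\in\C$ and $w\in X$, and project the equation $\cT[u]=f$ on $X$ and on the constants. Since $\cL^0[1]=0$ and $\cL^0$ takes its values in $X$, the equation is equivalent to
\begin{equation}\label{eq-split}
w=\cR[f]-\alpha\,\cR\cB[1],\qquad\alpha\,A(\omega,\delta)=(f-\cB\cR[f],1),
\end{equation}
where
\[
A(\omega,\delta)=(\cB[1],1)-(\cB\cR\cB[1],1)=(\cB[1],1)+O(h^2).
\]
Taking $f=0$, we see from Lemma \ref{lem-vie} that the resonances are exactly the zeros of the holomorphic function $A(\cdot,\delta)$.

\emph{Step 2. The scalar product.} As $\cL^k[1]=0$, we have $\cB[1]=\delta-m\,\cN^k[1]$. We also have $m=k_b^2+O(h^2)$, $(1,1)=\Capa$ and $(\cN^0[1],1)=\Vol$. Lemma \ref{lem-exp} now gives
\[
(\cB[1],1)=\delta\,\Capa-k_b^2\,\Vol\Big(1+\frac{ik}{4\pi}\Capa\Big)+O(h^2).
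\]
Therefore
\begin{equation}\label{eq-a}
a(\omega):=-\frac{A(\omega,\delta)}{v_b^2\,\Vol}=\omega^2(1+i\beta\omega)-\omega_M^2+O(h^2).
\end{equation}

\emph{Step 3. The zeros.} Since $h$ is comparable to $|\omega|^2+\omega_M^2$, we can fix $r$ so small that, for $|\omega|\le r$ and $\omega_M\le r/2$, Step 1 applies and
\begin{equation}\label{eq-rouche}
|a(\omega)-(\omega^2-\omega_M^2)|\le\tfrac12\big(|\omega|^2+\omega_M^2\big).
\end{equation}
On the imaginary axis and on the circle $|\omega|=r$ we have $|\omega^2-\omega_M^2|\ge\frac35(|\omega|^2+\omega_M^2)$. By Rouch\'e's theorem, $a$ has exactly one zero $\omega_\pm$ in each half-disk $\{|\omega|<r,\ \pm\operatorname{Re}\omega>0\}$, and none on their boundaries.

At these zeros \eqref{eq-rouche} gives $|\omega_\pm|^2\le3\omega_M^2$, so $h=O(\delta)$. Then \eqref{eq-a} becomes $\omega_\pm^2=\omega_M^2(1-i\beta\omega_\pm+O(\delta))$. Taking square roots, with the sign fixed by the half-disk, we get
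\[
\omega_\pm=\pm\omega_M\Big(1-\frac{i\beta}{2}\omega_\pm+O(\delta)\Big).
\]
In particular $\omega_\pm=\pm\omega_M+O(\delta)$. Inserting this on the right yields
\[
\omega_\pm=\pm\omega_M-\frac{i\beta}{2}\omega_M^2+O(\delta^{3/2}),
\]
which is the stated formula because $v_b=\tau v$.
\end{proof}

\begin{rmk}
The boundary of $D$ entered only through the extension theorem and Poincar\'e's inequality. The theorem thus holds for \eqref{eq-weak} on every bounded connected $H^1$ extension domain.
\end{rmk}

\begin{rmk}
For the unit ball, radial solutions give the exact condition $k_b\cot k_b-1=\delta(ik-1)$, that is, $k_b^2(1+ik)=3\delta+O(h^2)$. This agrees with \eqref{eq-a}, since $\Capa=4\pi$ and $\Vol=4\pi/3$.
\end{rmk}

\section{The monopole approximation}\label{sec-point}

The equations \eqref{eq-split} also describe the response to a plane wave $u^{in}=e^{ikd\cdot x}$, $|d|=1$, of real frequency. Let $y_0$ be the center of mass of $D$, and let $G(x,y,k)=-\Gamma_k(x-y)$.

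\begin{thm}\label{thm-point}
For small $\omega>0$ and $\delta>0$, the scattering problem has a unique solution. For $|x-y_0|\ge2\operatorname{diam}D$ and $\eta=\omega+\delta+|x-y_0|^{-1}$,
\[
u^s(x)=\Big(g+O\big(\eta\,(|g|+\omega)\big)\Big)u^{in}(y_0)\,G(x,y_0,k),\qquad g=\frac{\Capa}{1-(\omega_M/\omega)^2+i\beta\omega}.
\]
\end{thm}

\begin{proof}
\emph{Step 1. The denominator.} Let $p=\omega^2(1+i\beta\omega)-\omega_M^2$, so that $g=\omega^2\Capa/p$. If $\omega/2\le\omega_M\le2\omega$, then $|p|\ge\beta\omega^3$ and $h^2/|p|=O(\omega)$. Otherwise $|p|\ge\frac35(\omega^2+\omega_M^2)$ and $h^2/|p|=O(h)$. In both cases \eqref{eq-a} gives
\[
A(\omega,\delta)=-v_b^2\,\Vol\,p\,\big(1+O(\omega+\delta)\big)\ne0 .
\]
Existence and uniqueness follow from \eqref{eq-split} and Lemma \ref{lem-vie}.

\emph{Step 2. The field in the bubble.} Dividing by $u^{in}(y_0)$, we may assume that $u^{in}(y_0)=1$. Then $u^{in}=1+O(\omega)$ in $H^1(D)$. Since $\cR[1]=0$, we have $\cR[u^{in}]=O(\omega)$ and $\cR\cB[1]=O(|m|)$. So \eqref{eq-split} with $f=\delta u^{in}$ gives $\alpha A=\delta\,\Capa(1+O(\omega))$, and then
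\begin{equation}\label{eq-inside}
\delta^{-1}\alpha\,m\,\Vol=-g\,\big(1+O(\omega+\delta)\big),\qquad\delta^{-1}\|w\|=O(|g|+\omega).
\end{equation}

\emph{Step 3. The far field.} By \eqref{eq-rep},
\[
u^s(x)=\frac m\delta\int_D\Gamma_k(x-y)\,(\alpha+w(y))\,dy+\frac{1-\delta}{\delta}\int_D(\nabla\Gamma_k)(x-y)\cdot\nabla w(y)\,dy .
\]
Uniformly in $y\in D$, we have $\Gamma_k(x-y)=\Gamma_k(x-y_0)(1+O(\eta))$ and $(\nabla\Gamma_k)(x-y)=\Gamma_k(x-y_0)\,O(\eta)$. Since also $m=O(\eta)$, the result follows from \eqref{eq-inside}.
\end{proof}

\begin{rmk}
This one formula covers the three regimes of \cite[Theorem 3.1]{afglz}. For $\omega\ll\sqrt\delta$ we have $g=O(\omega^2/\delta)$. For $\sqrt\delta\ll\omega\ll1$ we have $g=\Capa(1+O(\omega+\delta/\omega^2))$. For $\omega$ comparable to $\sqrt\delta$, $|g|$ is bounded below, so the relative error is $O(\eta)$. The damping constant used in \cite{afglz} equals $\beta\omega+\frac{\tau-1}{2}\beta\omega(1-\omega_M^2/\omega^2)$. Putting it in place of $\beta\omega$ changes $g$ only by a factor $1+O(\omega)$.
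\end{rmk}

\section{Concluding remarks}\label{sec-end}

Each term of the resonance formula has a direct source in this proof. The capacity is $(1,1)$, the volume is $(\cN^0[1],1)$, and the damping comes from the constant $ik/(4\pi)$ in the expansion of $\Gamma_k$. The nonconstant part of the resonant state contributes only $O(h^2)$ to the scalar equation, so it never has to be computed. The argument is three-dimensional. In the plane the fundamental solution has a logarithmic singularity at $k=0$, and we have not treated the planar analogue given in \cite[Appendix B]{afglz}.

\appendix
\section{Agreement with the boundary integral definitions}\label{app}

In \cite{afglz} the boundary is of class $C^{1,s}$, the capacity is $-\int_{\p D}(\cS_D^0)^{-1}[1]$, and a resonance is a frequency with negative imaginary part at which
\[
\cA(\omega,\delta)=\begin{pmatrix}\cS_D^{k_b}&-\cS_D^k\\-\frac12Id+\cK_D^{k_b,*}&-\delta(\frac12Id+\cK_D^{k,*})\end{pmatrix}:L^2(\p D)^2\to H^1(\p D)\times L^2(\p D)
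\]
is not injective. Here $\cS_D^k[\psi]=\int_{\p D}G(\cdot,y,k)\psi(y)\,d\sigma(y)$, and $\cK_D^{k,*}$ is the boundary operator with kernel $\p G/\p\nu(x)$. The frequencies $\omega_\pm$ have negative imaginary part for small $\delta$, so the lemma below shows that Theorem \ref{thm-main} holds with these definitions too.

We use the following classical facts for such boundaries \cite{verchota,akl}. For $\psi\in L^2(\p D)$, the potential $\cS_D^k[\psi]$ lies in $H^1_{loc}(\R^3)$ and $\p_\nu\cS_D^k[\psi]|_\pm=(\pm\frac12Id+\cK_D^{k,*})[\psi]$. The operator $\cK_D^{k,*}$ is compact on $L^2(\p D)$. The operator $\cS_D^k:L^2(\p D)\to H^1(\p D)$ is norm continuous in $k$ and invertible at $k=0$, hence for small $k$.

\begin{lem}
Let $\p D\in C^{1,s}$ with $0<s<1$.
\begin{enumerate}
\item[(i)] The capacity \eqref{eq-cap} equals $-\int_{\p D}\psi_0$, where $\psi_0=(\cS_D^0)^{-1}[1]$.
\item[(ii)] For small $|\omega|$ and $\delta>0$, $\omega$ is a resonance in the sense of Section \ref{sec-res} if and only if $\cA(\omega,\delta)$ is not injective.
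\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $V=\cS_D^0[\psi_0]\in W$ equals $1$ in $D$, and $\int_{\R^3}\nabla V\cdot\nabla\overline U=-\int_{\p D}\psi_0\overline U$ for all $U\in W$. Hence $V\in Z^\perp$, so $V=\hat1$. Now take $U=V$.

(ii) For $\Psi=(\psi_b,\psi)$, put $U_b=\cS_D^{k_b}[\psi_b]$ and $U=\cS_D^k[\psi]$. Then
\[
\cA[\Psi]=\big(U_b-U,\ \p_\nu U_b|_--\delta\,\p_\nu U|_+\big)\quad\text{on }\p D .
\]
If $\cA[\Psi]=0$ and $\Psi\neq0$, the function equal to $U_b$ in $D$ and to $U$ outside is an outgoing solution of \eqref{eq-weak}. It is nonzero because $\cS_D^{k_b}$ and $\cS_D^k$ are injective.

Conversely, suppose that $\cA$ is injective, and let $u$ be an outgoing solution of \eqref{eq-weak}. Deleting the compact terms $\cK_D^{k_b,*}$ and $\cK_D^{k,*}$ from $\cA$ leaves an operator that is invertible at $\omega=\delta=0$, and hence nearby. So $\cA$ is Fredholm of index zero, and therefore onto. Choose $\Psi$ with $\cA[\Psi]=(0,\overline u|_{\p D})$. Green's formula in $D$ and in $B\setminus\overline D$, for a large ball $B$, gives
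\[
\int_{\p D}|u|^2=\int_{\p D}u\,\big(\p_\nu U_b|_--\delta\,\p_\nu U|_+\big)=\delta\int_{\p D}\big(U\,\p_\nu u|_+-u\,\p_\nu U|_+\big)=\delta\int_{\p B}\big(U\,\p_\nu u-u\,\p_\nu U\big).
\]
The last integral vanishes. To see this, first replace $U$ and $u$ by $\Gamma_k(\cdot-y)$ and $\Gamma_k(\cdot-z)$. The integral is then smooth in $(y,z)\in B\times B$. For $y\ne z$, Green's formula evaluates it as the difference of $\Gamma_k(y-z)$ and $\Gamma_k(z-y)$, so it is identically zero. Near $\p B$, both $U$ and $u$ are superpositions of such point sources and their derivatives, the latter by \eqref{eq-rep}.

Thus $u|_D\in H_0^1(D)$ and $(\Delta+k_b^2)u=0$ in $D$. When $|k_b|^2$ is below the first Dirichlet eigenvalue of $D$, this forces $u=0$ in $D$. By Lemma \ref{lem-vie}, $u=0$ everywhere.
\end{proof}

\end{document}
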